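\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\S}{\mathcal{S}}

\title{An elementary proof of the classification\\ of Stein's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H. Matui classified Stein's groups $V(\Gamma,\Lambda,\ell)$
with $\Lambda$ finitely generated and $\Gamma$ of rank at least 2
by computing the cohomology of their groupoids.
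We give a short proof which uses no homological algebra.
Summing jumps along the orbits of one irrational rotation,
we show that an isomorphism of the groupoids changes Lebesgue measure
only by a step function.
The invariants are then read off from this step function.
Finite generation of $\Lambda$ is not needed.
A separate short argument covers the case of rank 1
when $\Lambda$ is not cyclic.
\end{abstract}

\section{Introduction}

Thompson's group $V$ and the Higman-Thompson groups $V_{n,r}$ \cite{Hi74}
belong to a large family of groups studied by M. Stein \cite{St92}.
A member $V(\Gamma,\Lambda,\ell)$ of this family acts on $[0,\ell)$
by piecewise affine bijections.
The slopes are taken from a multiplicative group $\Lambda$,
and the breakpoints from a $\Lambda$-invariant additive group $\Gamma$.
O. Tanner \cite{Ta23} described these groups
as topological full groups of ample groupoids.
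Starting from this description, H. Matui \cite{Ma24} proved that,
for finitely generated $\Lambda$ and $\rank\Gamma\geq2$,
the group is classified by $\Lambda$ together with
the pair $(\Gamma,[\ell])$ up to rescaling,
where $[\ell]$ is the class of $\ell$ in $H_0(\Lambda,\Gamma)$.
His proof computes the first cohomology group of the groupoid.
It uses long exact sequences and Poincar\'e duality,
an additional argument with cap products in rank 2,
and an induction on the number of generators of $\Lambda$.
The invariants are then extracted by means of
skew products, essential ranges and Kakutani equivalence.

The purpose of this paper is to prove Matui's classification directly
(Theorem \ref{classifygroup} and Theorem \ref{classifygroupoid}).
As in \cite{Ma24}, we pass from groups to groupoids
by the general isomorphism theorem for topological full groups
(Theorem \ref{isomorphism}).
The only other result that we quote in the proof
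is the unique ergodicity of irrational rotations.
We pull Lebesgue measure back along an isomorphism of the groupoids,
and obtain a measure $\mu$
whose Radon-Nikodym derivatives under rotations are step functions.
Since $\rank\Gamma\geq2$, one of the rotations is irrational.
A telescoping sum along its orbits shows that the density of $\mu$
is a step function times an exponential,
and a single dilation rules out the exponential
(Proposition \ref{density}).
All ranks $\geq2$ are treated at once,
and $\Lambda$ may be infinitely generated.

Several of the ideas have precedents.
Recovering $\Lambda$ and $\Gamma$ from a measure and its derivatives
is part of Matui's proof.
Our Lemma \ref{jumps} is an explicit substitute
for the cohomology computation in \cite[Section 4]{Ma24},
which is based on work of X. Li \cite{Li15}.
Telescoping the jumps of commuting maps is a technique
of H. Minakawa \cite{Mi97} for piecewise linear circle homeomorphisms;
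see I. Liousse \cite{Lio08} for an account
and for applications to the circle versions of Stein's groups.
The exponential is familiar there
from the examples of M. Boshernitzan \cite{Bo93}.
We adapt the technique in two ways.
We apply it to a measure,
so that the conjugating map need not respect the order of the interval.
We also dispense with a second, rationally independent rotation,
which does not exist in rank 2,
by using the fact that the jumps of a step function add up to zero.
Finally, Lemma \ref{length} is due to R. Bieri and R. Strebel \cite{BS16},
and Section 5 is modelled on their rigidity theorem
for groups of homeomorphisms with non-cyclic slope group.

Section 2 fixes the notation.
Section 3 contains the heart of the proof,
the determination of the measure $\mu$.
The classification is deduced in Section 4.
Section 5, which is not needed for the main theorem,
extends it to rank 1 for non-cyclic $\Lambda$
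and answers a question raised in \cite{Ma24}.

\section{Preliminaries}

\subsection{Topological full groups}

Groupoids are assumed to be \'etale, Hausdorff and second countable;
see \cite{Re80} for the terminology.
The reduction of $\G$ to an open set $Y$ of units is written $\G|Y$.
Recall that $\G$ is minimal if all its orbits are dense,
and essentially principal if its isotropy has no interior points
other than the units.
If the unit space is a Cantor set,
the topological full group $[[\G]]$ consists of
the homeomorphisms of the unit space induced by compact open bisections.
We write $D(\,\cdot\,)$ for the derived subgroup.

\begin{theorem}[{\cite{Ru89}, \cite[Theorem 3.10]{Ma15}}]\label{isomorphism}
Let $\G_1$ and $\G_2$ be minimal, essentially principal groupoids
whose unit spaces are Cantor sets. Then
\[
\G_1\cong\G_2\iff[[\G_1]]\cong[[\G_2]]\iff D([[\G_1]])\cong D([[\G_2]]).
\]
\end{theorem}

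\subsection{Stein groupoids}

Throughout, $\Lambda$ is a countable subgroup of $((0,\infty),\times)$,
$\Gamma$ is a countable dense subgroup of $(\R,+)$
with $\lambda\Gamma=\Gamma$ for all $\lambda\in\Lambda$,
and $\ell$ is a positive element of $\Gamma$.
We put $\rank\Gamma:=\dim_\Q(\Gamma\otimes\Q)$.
The symbol $H_0(\Lambda,\Gamma)$ simply means the quotient of $\Gamma$
by the subgroup generated by the elements $(\lambda-1)t$
with $\lambda\in\Lambda$ and $t\in\Gamma$.
We regard $\Gamma\rtimes\Lambda$
as the group of affine maps $x\mapsto\lambda x+t$.

\begin{definition}[\cite{St92}]
A bijection of $[0,\ell)$ belongs to Stein's group $V(\Gamma,\Lambda,\ell)$
if $[0,\ell)$ can be cut into finitely many intervals $[t,t')$
with $t,t'\in\Gamma$,
on each of which the bijection agrees with an element of $\Gamma\rtimes\Lambda$.
\end{definition}

Let $\R_\Gamma$ be the ordered set obtained from $\R$
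by splitting each $t\in\Gamma$ into two points $t_-<t_+$.
We give it the order topology,
and let $q:\R_\Gamma\to\R$ be the collapsing map.
The compact open subsets of $\R_\Gamma$ are
the finite disjoint unions of intervals $[t_+,t'_-]$
with $t<t'$ in $\Gamma$.
Since $q$ is one-to-one off a countable set,
it identifies atomless Borel measures on $\R_\Gamma$ with those on $\R$.
Let $m$ denote Lebesgue measure on either space.

\begin{definition}[\cite{Ta23,Ma24}]
The Stein groupoid $\S=\S(\Gamma,\Lambda)$ is the transformation groupoid
of the action $\Gamma\rtimes\Lambda\curvearrowright\R_\Gamma$.
We write its elements as $(g,x)$, an arrow from $x$ to $gx$,
and let $\pi(g,x)\in\Lambda$ be the slope of $g$.
\end{definition}

Let $X$ be the Cantor set $[0_+,\ell_-]$.
The reduction $\S|X$ is minimal because $\Gamma$ is dense.
It is essentially principal
because a nontrivial affine map fixes at most two points of $\R_\Gamma$.
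Its compact open bisections are finite disjoint unions
of sets $\{g\}\times[t_+,t'_-]$, and so, as Tanner observed,
\[
[[\S|X]]\cong V(\Gamma,\Lambda,\ell).
\]
Isotropy arrows of $\S|X$ realize every slope in $\Lambda$,
since the dilations $x\mapsto\lambda x$ fix $0_+$.
If $\Lambda=\{1\}$, the only isotropy arrows are the units.

\section{Locally scaled measures}

\begin{definition}
A finite atomless Borel measure $\mu$ on $X$ with full support
is \emph{locally scaled} if for each $(g,x)\in\S|X$
there is a number $\Delta_\mu(g,x)>0$ such that
\[
\mu(gE)=\Delta_\mu(g,x)\,\mu(E)
\]
for all Borel sets $E$ in some neighborhood of $x$.
\end{definition}

As $\mu$ has full support, $\Delta_\mu$ is uniquely determined.
It is a locally constant homomorphism $\S|X\to(0,\infty)$.
For example, if $\omega:X\to(0,\infty)$ is locally constant,
then $\mu=\omega m$ is locally scaled, and
\begin{equation}\label{chain}
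\Delta_\mu(g,x)=\pi(g,x)\,\frac{\omega(gx)}{\omega(x)}.
\end{equation}
We will see that there are no other examples
when $\rank\Gamma\geq2$ and $\Lambda\neq\{1\}$.

Identify $X$ with $\R_\Gamma/\ell\Z$.
Then $A:=\Gamma/\ell\Z$ acts on $X$ by rotations $x\mapsto x+a$.
Each $t\in A$ determines two points $t_\pm\in X$, where $0_-=\ell_-$,
and we have $t_\pm+a=(t+a)_\pm$.
We keep the notation $q$ for the map $X\to[0,\ell]$.
A rotation is locally a translation,
so $q(x+a)-q(x)$ is a locally constant function of $x\in X$.
If $\rank\Gamma\geq2$, then $A$ contains an element $a$ of infinite order.
By the unique ergodicity of irrational rotations,
every finite atomless measure on $X$ invariant under such an $a$
is a multiple of $m$.

For $f:X\to\R$, we define its jump function $\partial f:A\to\R$ by
\[
\partial f(t):=f(t_+)-f(t_-).
\]
A locally constant $f$ is a step function on the circle.
Hence $\partial f$ has finite support, its values add up to zero,
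and it vanishes identically only if $f$ is constant.

\begin{lemma}\label{jumps}
Let $(c_b)_{b\in A}$ be locally constant real functions on $X$ satisfying
$c_{a+b}(x)=c_a(x+b)+c_b(x)$ for all $a,b\in A$.
Let $a\in A$ have infinite order.
Then there exist $k,\kappa\in\R$ and $u:X\to\R$
such that $u-\kappa q$ is locally constant and
\[
c_a(x)=u(x+a)-u(x)+k\quad\forall x\in X.
\]
\end{lemma}

\begin{proof}
Put $j_b:=\partial c_b$.
Taking jumps in the equality $c_{a+b}=c_{b+a}$, we get
\[
j_a(t+b)-j_a(t)=j_b(t+a)-j_b(t)\quad\forall b,t\in A.
\]
Replace $t$ by $t+na$ and sum over $n\in\Z$.
The sums are finite because $a$ has infinite order,
and the right-hand side telescopes to zero.
Thus the sum of $j_a$ over a coset of $\Z a$ is the same for all cosets.
These coset sums add up to $\sum_{t\in A}j_a(t)=0$,
so all of them are zero.
We may therefore define
\[
J(t):=\sum_{n\geq1}j_a(t-na)=-\sum_{n\geq0}j_a(t+na).
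\]
Clearly $J(t+a)-J(t)=j_a(t)$.
Moreover $J$ has finite support,
because $J(t)\neq0$ forces $t$ to lie between two points
of the support of $j_a$ in the same coset of $\Z a$.

The function $q$ has a single jump, of size $-\ell$, at $0\in A$.
Hence
\[
u(x):=-\frac1\ell\sum_{t\in A}J(t)\,q(x-t)
\]
satisfies $\partial u=J$,
and $u-\kappa q$ is locally constant for $\kappa:=-\ell^{-1}\sum_tJ(t)$.
The function $c_a(x)-u(x+a)+u(x)$ is then locally constant
and has no jumps. So it is a constant $k$.
\end{proof}

\begin{proposition}\label{density}
Suppose $\rank\Gamma\geq2$ and $\Lambda\neq\{1\}$.
Every locally scaled measure $\mu$ on $X$ is of the form $\omega m$
with $\omega:X\to(0,\infty)$ locally constant.
\end{proposition}

\begin{proof}
For $b\in A$, let $c_b(x)$ be the value of $\log\Delta_\mu$
on the unique arrow of slope one from $x$ to $x+b$.
The functions $c_b$ satisfy the hypothesis of Lemma \ref{jumps}, and
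$\mu(E+b)=\int_Ee^{c_b}\,\mathrm{d}\mu$ for all Borel sets $E\subset X$.
Choose $a\in A$ of infinite order,
and let $k,\kappa,u$ be given by the lemma.
The finite measure $\nu:=e^{-u}\mu$ satisfies
\[
\nu(E+a)=\int_Ee^{-u(x+a)+c_a(x)}\,\mathrm{d}\mu(x)=e^k\nu(E).
\]
Taking $E=X$ gives $k=0$.
Thus $\nu$ is invariant under an irrational rotation,
and so $\mu=Ce^um$ for some $C>0$.

It remains to show $\kappa=0$.
Near $0_+$, the density of $\mu$ is a constant multiple of $e^{\kappa q}$.
For $\lambda\in\Lambda\setminus\{1\}$,
the Radon-Nikodym derivative of $x\mapsto\lambda x$ with respect to $\mu$
is therefore $\lambda e^{\kappa(\lambda-1)q(x)}$ near $0_+$.
Since $\mu$ is locally scaled,
this is constant on a neighborhood of $0_+$.
Hence $\kappa=0$, and $u$ is locally constant.
\end{proof}

\section{Classification of Stein's groups}

For $i=1,2$, let $\Gamma_i,\Lambda_i,\ell_i$ be as in Section 2,
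and let $\S_i$, $X_i$ and $\pi_i$ be the associated objects.
We begin with the lemma that produces isomorphisms.

For compact open sets $Y,Y'\subset\R_\Gamma$, we write $Y\sim Y'$
if some homeomorphism $Y\to Y'$ agrees near each $x\in Y$
with an element $g_x\in\Gamma\rtimes\Lambda$.
This is an equivalence relation.
It implies $\S|Y\cong\S|Y'$,
via $(g,x)\mapsto(g_{gx}\,g\,g_x^{-1},\,g_xx)$.

\begin{lemma}[{\cite[Theorem A4.1]{BS16}}]\label{length}
If positive elements $\ell,\ell'\in\Gamma$
have the same class in $H_0(\Lambda,\Gamma)$,
then $[0_+,\ell_-]\sim[0_+,\ell'_-]$.
\end{lemma}

\begin{proof}
Write $\ell'-\ell=\sum_{i=1}^n(\lambda_i-1)t_i$
with $\lambda_i\in\Lambda$ and $t_i\in\Gamma$.
Since $(\lambda-1)t=(\lambda^{-1}-1)(-\lambda t)$, we may assume $t_i>0$.
Splitting each $t_i$ into small summands,
we may also assume $t_i<\min\{\ell,\ell'\}$.
List the terms with $\lambda_i>1$ first.
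Then the numbers $L_j:=\ell+\sum_{i\leq j}(\lambda_i-1)t_i$
first increase and then decrease, so all are at least $\min\{\ell,\ell'\}$.
Dilating the initial segment of length $t_j$ by $\lambda_j$
and translating the rest by $(\lambda_j-1)t_j$,
we obtain $[0_+,(L_{j-1})_-]\sim[0_+,(L_j)_-]$.
As $L_0=\ell$ and $L_n=\ell'$, the lemma follows.
\end{proof}

The next theorem is \cite[Theorem 5.10]{Ma24},
with no finite generation hypothesis
and with the rank hypothesis on one side only.

\begin{theorem}\label{classifygroup}
If $\rank\Gamma_1\geq2$, then the following are equivalent.
\begin{enumerate}
\item $V(\Gamma_1,\Lambda_1,\ell_1)\cong V(\Gamma_2,\Lambda_2,\ell_2)$.
\item $D(V(\Gamma_1,\Lambda_1,\ell_1))\cong D(V(\Gamma_2,\Lambda_2,\ell_2))$.
\item $\S_1|X_1\cong\S_2|X_2$ as topological groupoids.
\item $\Lambda_1=\Lambda_2$, and for some $s>0$ we have
$\Gamma_1=s\Gamma_2$ and $[\ell_1]=[s\ell_2]$ in $H_0(\Lambda_1,\Gamma_1)$.
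\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1), (2) and (3) are equivalent by Theorem \ref{isomorphism}.

(4)$\implies$(3)\:
Rescaling by $s$ identifies $\S_2|X_2$ with $\S_1|[0_+,(s\ell_2)_-]$.
The latter is isomorphic to $\S_1|X_1$ by Lemma \ref{length}.

(3)$\implies$(4)\:
Let $\Phi:\S_1|X_1\to\S_2|X_2$ be an isomorphism
and let $h:X_1\to X_2$ be its restriction to the units.
Define a measure on $X_1$ by $\mu(E):=m(h(E))$.
If $\Phi(g,x)=(\tilde g,h(x))$,
then $h\circ g=\tilde g\circ h$ near $x$, because $\Phi$ is continuous.
Hence $\mu$ is locally scaled and $\Delta_\mu=\pi_2\circ\Phi$.

We claim that $\mu=\omega m$ with $\omega>0$ locally constant.
If $\Lambda_1\neq\{1\}$, this is Proposition \ref{density}.
If $\Lambda_1=\{1\}$, then both groupoids have trivial isotropy,
and so $\Lambda_2=\{1\}$.
In this case $\Delta_\mu=1$, so $\mu$ is invariant under an irrational rotation
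and is a multiple of $m$.

By \eqref{chain}, we now have
\begin{equation}\label{slopes}
\pi_2(\Phi(g,x))=\pi_1(g,x)\,\frac{\omega(gx)}{\omega(x)}
\quad\forall(g,x)\in\S_1|X_1.
\end{equation}
In particular $\Phi$ preserves the slopes of isotropy arrows.
These slopes make up $\Lambda_1$ on one side and $\Lambda_2$ on the other,
so $\Lambda_1=\Lambda_2=:\Lambda$.
By \eqref{slopes} again,
the locally constant function $x\mapsto\omega(x)\Lambda$
is constant along orbits.
By minimality it is constant.
Thus there is $s>0$ such that $s\omega$ takes values in $\Lambda$.

A compact open set $E\subset X_1$ is the disjoint union
of the compact open sets $E_\lambda:=\{x\in E\mid s\omega(x)=\lambda\}$,
only finitely many of which are nonempty.
We have $s\,m(h(E_\lambda))=\lambda\,m(E_\lambda)$,
with $m(E_\lambda)\in\Gamma_1$ and $m(h(E_\lambda))\in\Gamma_2$.
Therefore
\[
s\,m(h(E))=\sum_\lambda\lambda\,m(E_\lambda)\in\Gamma_1,\qquad
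m(E)=s\sum_\lambda\lambda^{-1}m(h(E_\lambda))\in s\Gamma_2.
\]
The lengths of the compact open subsets of $X_i$ generate $\Gamma_i$,
and so $\Gamma_1=s\Gamma_2$.
Finally, for $E=X_1$ the first equality gives
\[
s\ell_2-\ell_1=\sum_\lambda(\lambda-1)\,m(E_\lambda),
\]
which is zero in $H_0(\Lambda,\Gamma_1)$.
\end{proof}

The classification of the unreduced groupoids,
\cite[Theorem 5.8]{Ma24}, follows at once.

\begin{theorem}\label{classifygroupoid}
If $\rank\Gamma_1\geq2$, then the following are equivalent.
\begin{enumerate}
\item $\S_1\cong\S_2$ as topological groupoids.
\item $\Lambda_1=\Lambda_2$, and $\Gamma_1=s\Gamma_2$ for some $s>0$.
\item The actions
$\Gamma_i\rtimes\Lambda_i\curvearrowright\R_{\Gamma_i}$, $i=1,2$,
are conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescaling by $s$ gives (2)$\implies$(3), and (3)$\implies$(1) is trivial.
Assume (1).
An isomorphism carries $X_1$ onto a compact open set
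$Y\subset\R_{\Gamma_2}$.
Laying the intervals of $Y$ end to end,
we get $Y\sim[0_+,\ell_-]$ with $\ell:=m(Y)\in\Gamma_2$.
Hence $\S_1|X_1\cong\S_2|[0_+,\ell_-]$,
and Theorem \ref{classifygroup} yields (2).
\end{proof}

\section{The case of rank one}

In Section 4, the rank hypothesis served only
to show that $\mu$ has a locally constant density.
Two independent dilations can do the work of the irrational rotation.
The following is an analogue for measures of \cite[Theorem E17.1]{BS16}.

\begin{proposition}\label{twodilations}
Suppose that $\Lambda$ contains two multiplicatively independent elements.
Then every locally scaled measure $\mu$ on $X$
has a positive, locally constant density with respect to $m$.
\end{proposition}

\begin{proof}
View $\mu$ as a measure on $[0,\ell]$.
The function $F(y):=\mu([0,y])$ is continuous and strictly increasing.
Choose independent elements $\lambda_1,\lambda_2\in\Lambda\cap(0,1)$.
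Since $\mu$ is locally scaled at $0_+$,
there exist $\varepsilon>0$ and $\theta_1,\theta_2>0$ such that
\[
F(\lambda_iy)=\lambda_i^{\theta_i}F(y)\quad\forall y\in(0,\varepsilon].
\]
So the function $y^{-\theta_i}F(y)$ on $(0,\varepsilon]$
is invariant under $y\mapsto\lambda_iy$,
and hence lies between two positive constants.
This forces $\theta_1=\theta_2=:\theta$.
Now $y^{-\theta}F(y)$ takes the same value at any two points
of $(0,\varepsilon]$ whose ratio belongs to
the dense subgroup $\langle\lambda_1,\lambda_2\rangle$ of $(0,\infty)$.
By continuity, $F(y)=Cy^\theta$ on $(0,\varepsilon]$.

Take $t\in\Gamma\cap(0,\varepsilon)$.
Applying local scaling to the translation by $t$ at $0_+$,
we find $d>0$ such that $(t+y)^\theta-t^\theta=d\,y^\theta$
for all small $y>0$.
The left-hand side is asymptotic to $\theta t^{\theta-1}y$ as $y\to0$,
and so $\theta=1$.
Thus $\mu=Cm$ on $(0,\varepsilon)$.
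Any point of $X$ can be translated into this interval.
Hence $\mu$ is a positive multiple of $m$ near every point.
\end{proof}

\begin{corollary}\label{noncyclic}
Theorem \ref{classifygroup} and Theorem \ref{classifygroupoid} also hold
when $\rank\Gamma_1=1$ and $\Lambda_1$ is not cyclic.
\end{corollary}

\begin{proof}
Here $\Lambda_1$ is a subgroup of the free abelian group $\Q\cap(0,\infty)$.
Being non-cyclic, it has two independent elements.
So Proposition \ref{twodilations} can be used
in place of Proposition \ref{density}.
\end{proof}

\begin{example}
It is left open in \cite[Example 7.4]{Ma24} whether the slope groups
$\langle2,3\rangle$ and $\langle2,9\rangle$
can give isomorphic Stein groupoids in rank 1.
By Corollary \ref{noncyclic}, they cannot.
\end{example}

\begin{remark}
We do not treat the remaining case,
where both $\Gamma_i$ have rank 1 and both $\Lambda_i$ are cyclic.
The statement of Theorem \ref{classifygroup} can fail there.
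The groups $V_{8,r}=V(\Z[1/2],\langle8\rangle,r)$ for $r=1,3$
are isomorphic by a theorem of E. Pardo \cite{Pa11}.
Condition (4) would require $s$ to be a power of $2$
with $3s\equiv1$ modulo $7$, and there is no such $s$.
\end{remark}

\end{document}
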